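\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\br}{{\bf r}}
\newcommand{\bs}{{\bf s}}
\newcommand{\bk}{{\bf k}}
\newcommand{\dd}{{\rm d}}
\newcommand{\Fex}{{\cal F}_{\rm ex}}
\begin{document}

\title{Weighted-density functionals of arbitrary order for nonuniform
fluid mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a local density functional, for any number of components,
that reproduces a prescribed equation of state and prescribed direct
correlation functions through any order $n$, over the whole range of
fluid densities and compositions.  No equation for a weight function has
to be solved.  This removes two limitations of the weighted-density
approximation of Davidchack and Laird [Phys. Rev. E {\bf 60}, 3417
(1999)], which stops at $n=2$ and whose weight equations, as we prove,
have no bounded real solution for hard spheres with diameter ratio below
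$4^{1/3}-1$.  For hard-sphere mixtures the new functional is also exact
through order $n+1$ in the density for arbitrary profiles, exact in every
cavity that holds at most one particle, exact on a line, and bounded
below.  For dilute repulsive mixtures we prove that the sequence converges
geometrically to the exact functional, with an error of order $n+1$ in
the density gradients.
\end{abstract}

\maketitle

The weighted-density approximation (WDA) of Curtin and
Ashcroft~\cite{CA} builds a theory of the nonuniform fluid from the free
energy and pair direct correlation function of the uniform one.  Denton
and Ashcroft~\cite{DA} carried it over to mixtures of fixed overall
composition.  Davidchack and Laird~\cite{DL} made the composition local,
as is needed at an interface, at the price of a system of nonlinear
differential equations for the weights.  Other local schemes at the pair
level use a partial summation of the gradient series~\cite{HK} or an
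expansion about a coarse-grained density~\cite{MK}.  Third-order theories
have been developed for freezing~\cite{LA}.  Neural functionals can be
trained on pair correlations~\cite{ML}, but match them only approximately.

For hard spheres the standard is now fundamental measure theory
(FMT)~\cite{Ros,Tar}, later versions of which improve the equation of
state~\cite{WB} or are bounded below~\cite{Lut}.  In FMT the correlation
functions are fixed by the ansatz and cannot be prescribed.  The theory
also has ``lost cases''~\cite{TR}: it misses configurations in which three
spheres overlap in pairs without a common point.  It is therefore inexact
at third order in the density and in some single-particle cavities.  For
mixtures the tensor version misses the one-dimensional limit, and the
term that restores this limit brings negative divergences~\cite{CMT}.  The
sum of the complete-star diagrams of Ree and Hoover~\cite{RH,MKM} has no
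lost cases, but it gives the wrong uniform fluid from the fourth virial
coefficient on.

In this work we first show that the scheme of Ref.~\cite{DL} breaks down
for asymmetric mixtures.  We then replace it by a sequence of functionals
that reproduce the uniform fluid to any desired order.  For hard spheres
they combine this property with the exact confined limits and with
stability, a combination that to our knowledge has not been achieved
before, even at the pair level.  Finally we bound their distance from the
exact functional.

We consider $\nu$ species in three dimensions and set $k_BT=1$.  We write
$x=(\br,i)$ for a position and a species, $\int\dd x=\sum_i\int\dd\br$,
and $N=\int\dd x\,\rho(x)$.  A vector $u=(u_1,\ldots,u_\nu)$ also denotes
the corresponding constant profile, and $\partial_j=\partial/\partial u_j$.
Square brackets after a kernel indicate integration against the listed
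functions.  Thus $C[h^m]$ has all $m$ arguments integrated against $h$,
while $C(x)[h^{m-1}]$ has the first one held at $x$.

The ideal part of the free energy is known.  The excess part $\Fex$
determines the excess free-energy density $f(u)$ of the uniform fluid and
its direct correlation functions,
\begin{equation}
 C_m(x_1,\ldots,x_m;u)\equiv-c^{(m)}
 =\frac{\delta^m\Fex}{\delta\rho(x_1)\cdots\delta\rho(x_m)}\bigg|_{\rho=u}.
\end{equation}
These obey $f(0)=0$, $C_1((\br,j);u)=\partial_jf$, and the sum rules
\begin{equation}
 \int\dd\br'\,C_{m+1}(x_1,\ldots,x_m,(\br',j);u)
 =\partial_jC_m(x_1,\ldots,x_m;u).
 \label{sum}
\end{equation}
At $u=0$ the exact $C_m$ are the kernels of the virial series
\begin{equation}
 \Fex[\rho]=\sum_{m\ge2}\frac{1}{m!}K_m[\rho^m],
 \label{virial}
\end{equation}
where $-K_m$ is the sum over doubly connected graphs of products of Mayer
functions $f^M_{ij}$, and $K_1=0$.

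Our input is a set $f,C_1,C_2,\ldots$, exact or approximate, given on a
domain $U=\{u:u_i\ge0,\ \gamma(u)\le1\}$, where
$\gamma(u)=\sum_i\gamma_iu_i$ and $\gamma_i>0$.  As in any WDA, the input
must be continued through a two-phase region if $U$ contains one.  We call
it \emph{consistent} if it obeys the relations above, is invariant under
permutations of the points and under translations, rotations and
reflections, and is smooth in $u$ in the norm
$\max_{x_1}\int|C_m|\,\dd x_2\cdots\dd x_m$.  We call it
\emph{short-ranged} if each $C_m$, and each of its $u$ derivatives, is
bounded by a multiple of $e^{-\kappa d}$ with $\kappa>0$, where $d$ is the
largest distance between the points.

Davidchack and Laird write, for two components,
\begin{equation}
 \Fex=\sum_i\int\dd\br\,\rho_i\,\psi(\bar\rho^{(i)}_1,\bar\rho^{(i)}_2),
 \qquad \psi=\frac{f}{u_1+u_2},
\end{equation}
where $\bar\rho_j^{(i)}$ is the average of $\rho_j$ with a
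density-dependent radial weight $w_{ij}$.  Let $\psi_1=\partial_1\psi$.
The first of their three equations for the Fourier transforms
$\hat w_{ij}(k;u)$ is
\begin{equation}
 \hat C_{11}(k)=2\psi_1\hat w_{11}+(\partial_1\psi_1)S
 +2\psi_1\left(u_1\hat w_{11}\partial_1\hat w_{11}
 +u_2\hat w_{12}\partial_1\hat w_{12}\right),
\end{equation}
with $S=u_1\hat w_{11}^2+u_2\hat w_{12}^2$ and $\hat C_{ij}$ the transform
of $C_2$.  It can be rearranged as
\begin{equation}
 \partial_1(\psi_1S)=\hat C_{11}(k)-\psi_1\hat w_{11}(2-\hat w_{11}).
 \label{DLeq}
\end{equation}
Fix $u_2$ and $k$.  Suppose that $\psi_1$ vanishes at $u_1^*$ and is
positive just above it, and that $\hat C_{11}(k)<0$ there.  If the weights
are real and bounded as $u_1\downarrow u_1^*$, then $\psi_1S$ is
nonnegative and tends to zero.  By Eq.~(\ref{DLeq}) its derivative tends
to a negative number, which is a contradiction.

Such states occur for additive hard spheres with diameter ratio
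$\alpha=\sigma_1/\sigma_2$.  At low density $f=\sum B_{ij}u_iu_j+O(u^3)$,
with $B_{ij}=\pi(\sigma_i+\sigma_j)^3/12$, so that
\begin{equation}
 \psi_1(0,u_2)=2B_{12}-B_{22}+O(u_2)
 =\frac{\pi\sigma_2^3}{6}\left[(1+\alpha)^3-4\right]+O(u_2).
\end{equation}
On the other hand, $\psi_1(Tu_2,u_2)$ is close to $B_{11}>0$ if $T$ is
fixed and large and $u_2$ is small.  If $(1+\alpha)^3<4$, then for every
small $u_2$ the function $\psi_1$ has a largest zero $u_1^*$ in
$(0,Tu_2)$.  Moreover $\hat C_{11}(2\pi/\sigma_1)=-\sigma_1^3/\pi+O(u)$ is
negative.  Hence \emph{for $\alpha<4^{1/3}-1\approx0.587$ the equations of
Ref.~\cite{DL} have no bounded real solution near these states, which
occur at arbitrarily low density.}  This holds for the exact input, for
the Percus--Yevick input, and for any other smooth input with the correct
low-density limit.

To avoid this difficulty we take the burden of reproducing the
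correlations off the weight altogether.  Let $w\ge0$ be any smooth,
normalized radial function supported in a shell $L\le|\bs|\le2L$, and put
\begin{equation}
 \tilde\rho_i=w*\rho_i,\qquad
 M(\br)=\int\dd\bs\,w(\bs)\,\frac{\bs\otimes\bs}{|\bs|^2}\,
 \gamma(\rho(\br+\bs)).
\end{equation}
Choose $t_0<1$, as close to 1 as desired, and a smooth cutoff
$0\le\zeta\le1$ with $\zeta(t)=1$ for $t\le t_0$ and $t\zeta(t)\le1$ for
all $t$.  The weighted densities are
\begin{equation}
 \bar\rho_i(\br)=\chi\,\zeta(\gamma(\tilde\rho))\,\tilde\rho_i(\br),
 \qquad \chi=\frac{27\det M}{({\rm tr}\,M)^3},
 \label{rhobar}
\end{equation}
with $\bar\rho=0$ where $\tilde\rho=0$.  The factor $\chi$, suggested by
the tensor measures of FMT~\cite{Tar,TR}, lies in $[0,1]$ and equals 1 in
a uniform fluid.  Thus $\bar\rho$ always lies in $U$, and it equals $v$ in
a uniform state $v$ with $\gamma(v)\le t_0$.

Next we average the input along the ray from zero density, a familiar
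integration path~\cite{SE}:
\begin{equation}
 A_m(u)=\int_0^1\dd\lambda\,\lambda^m\,C_{m+1}(\lambda u),
 \qquad m=0,\ldots,n.
\end{equation}
The kernel $A_m$ is symmetric in its $m+1$ points.  We define
\begin{equation}
 G_n[\rho;C]=\int\dd x\,\rho(x)\,\varphi_x(\bar\rho(\br)),\qquad
 \varphi_x(u)=\sum_{m=0}^n\frac1{m!}A_m(x;u)[(\rho-u)^m].
 \label{G}
\end{equation}
The term $m=0$ is an ordinary WDA with a separate free energy per particle
for each species.  The functional that we propose is
\begin{equation}
 {\cal F}_n[\rho]=R[\rho]+G_n[\rho;C-C^R].
 \label{F}
\end{equation}
Here $R$ is a reference functional whose expansions about uniform states,
including $u=0$, are given by a consistent set $C^R$.  One may take $R=0$.
The kernel of order $n+1$ that appears in Eq.~(\ref{G}) need not be known.
We show below how to build one from the lower orders.

The term $G_n$ is local in both density and composition.  If two bounded
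profiles agree within a distance $d\ge2L$ of $\br$, they have the same
$\bar\rho(\br)$.  Their values of $\varphi_x$ then differ at most by a
constant times the weight of the $|A_m|$ beyond $d$.  This tends to zero
as $d$ grows, and it vanishes for large $d$ if the input has finite range.
Each side of an interface therefore attains its own bulk free energy.

The first two properties of ${\cal F}_n$ are the following.

(i) \emph{Let the input be consistent through order $n+1$.  In every
uniform state $v$ with $v_i>0$ and $\gamma(v)<t_0$, the functional
${\cal F}_n$ has the free-energy density $f(v)$ and the direct correlation
functions $-C_m(v)$, $1\le m\le n$.}

(ii) \emph{If also $C_m(0)=K_m$ for $m\le n+1$, then for every bounded
integrable profile ${\cal F}_n[\lambda\rho]$ agrees with the virial series
up to $O(\lambda^{n+2})$.}

Since $G_n$ is linear in the input, it suffices to treat $R=0$.
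Equation~(\ref{sum}) and an integration by parts in $\lambda$ give
\begin{equation}
 \int\dd\br'A_{m+1}(\ldots,(\br',j);u)=\partial_jA_m,\qquad
 (m+1)A_m+u\cdot\partial A_m=C_{m+1}.
 \label{Aid}
\end{equation}
By the first identity, the sum obtained on differentiating $\varphi_x$
telescopes:
\begin{equation}
 \partial_j\varphi_x(u)=\frac1{n!}(\partial_jA_n)(x;u)[(\rho-u)^n].
 \label{stat}
\end{equation}
The functional is thus stationary to order $n$ with respect to the
weighted density.  This is why no condition on $w$ arises.

Let $\rho=v+\epsilon h$, with $h$ bounded and of compact support.  Then
$\bar\rho-v$ is smooth in $\epsilon$, is $O(\epsilon)$, and vanishes
outside a bounded region.  By Eq.~(\ref{stat}), replacing $\bar\rho$ by
$v$ changes $G_n$ by $O(\epsilon^{n+1})$.  After this replacement the
integrand at order zero is
\[
 \sum_iv_iA_0((\br,i);v)
 =\int_0^1\dd\lambda\,v\cdot(\partial f)(\lambda v)=f(v).
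\]
For $1\le m\le n$, the coefficient of $\epsilon^m$ in $G_n$ is, by
Eq.~(\ref{Aid}),
\begin{equation}
 \frac{A_m[v,h^m]}{m!}+\frac{A_{m-1}[h^m]}{(m-1)!}
 =\frac{(v\cdot\partial A_{m-1}+mA_{m-1})[h^m]}{m!}
 =\frac{C_m[h^m]}{m!}.
\end{equation}
This proves (i).  For the profile $\lambda\rho$ we have
$\bar\rho=O(\lambda)$, so replacing $\bar\rho$ by zero changes $G_n$ by
$O(\lambda^{n+2})$.  Since $A_m(0)=C_{m+1}(0)/(m+1)$, any profile
satisfies
\begin{equation}
 \int\dd x\,\rho(x)\,\varphi_x(0)=\sum_{m=1}^{n+1}\frac1{m!}C_m(0)[\rho^m],
 \label{zero}
\end{equation}
which proves (ii).

We now remove the need for data of order $n+1$.  Property (i) holds for
\emph{any} consistent choice of $C_{n+1}$.  For $n=2$, the level of
Ref.~\cite{DL}, one can be written down directly.  (Earlier triplet
approximations based on the sum rule are given in Ref.~\cite{trip}.)  Take
species $i_1,i_2,i_3$ and wave vectors with $\bk_1+\bk_2+\bk_3=0$.  Let
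$\hat w_a=\hat w(k_a)$ and
$f'''=\partial_{i_1}\partial_{i_2}\partial_{i_3}f$.  For
$\{a,b,c\}=\{1,2,3\}$ put
\[
 e_a(k)=\partial_{i_a}\hat C_{i_bi_c}(k)-f'''\hat w(k)^2,
\]
so that $e_a(0)=0$.  Then we set
\begin{equation}
 \hat C_3=f'''\hat w_1\hat w_2\hat w_3+\frac12\sum_{a=1}^3\hat w_a
 \Big[e_a(k_b)+e_a(k_c)-e_a(k_a)(\hat w_b+\hat w_c-\hat w_b\hat w_c)\Big].
 \label{triplet}
\end{equation}
This expression is symmetric.  At $\bk_3=0$ the terms $a=1,2$ vanish, and
the rest equals $\partial_{i_3}\hat C_{i_1i_2}(k_1)$, which is
Eq.~(\ref{sum}).  In real space it consists of chains and stars of
two-point functions, with no delta functions, and it is short-ranged if
$C_2$ is.  Equations~(\ref{rhobar})--(\ref{F}) and (\ref{triplet}) thus
give a closed-form functional from the same input as Ref.~\cite{DL}, for
any number of species and any size ratio.

The corresponding statement at higher orders is the following.

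(iii) \emph{Every input that is consistent and short-ranged through order
$n\ge2$ can be continued to order $n+1$ with the same properties.  The
continuation has finite range if the input does.}

Together with (i), this shows that the sum rules are the only conditions
that such data must meet to come from a local functional.

To prove (iii), take $G_{n-1}$, which involves only $C_1,\ldots,C_n$, and
replace $\bar\rho$ by $\tilde\rho$.  Let $C'_m(u)$ be its functional
derivatives at a uniform state.  Each is a finite sum of terms built from
$w$, derivatives of the $A_l$, and at most one factor $u_i$.  It is
therefore defined and short-ranged on all of $U$.  The $C'_m$ obey
Eq.~(\ref{sum}), since a change of $u$ is a particular variation of the
profile.  The proof of (i) gives $C'_m=C_m$ for $m<n$.  Hence
$D=C_n-C'_n$ vanishes when integrated over any one of its positions.

We shall construct an $n$-linear density $Q_\br[h_1,\ldots,h_n]$, linear
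in $D$, that vanishes whenever one argument is constant and satisfies
\begin{equation}
 \int\dd\br\,Q_\br[h^n]=D[h^n]
 \label{Q}
\end{equation}
for bounded $h$ of compact support.  Given $Q$, define a symmetric kernel
by
\begin{equation}
 C_{n+1}[h^{n+1}]=C'_{n+1}[h^{n+1}]
 +(n+1)\int\dd\br\,(w*h)(\br)\cdot\partial Q_\br[h^n].
 \label{closure}
\end{equation}
If one of its arguments is the constant profile $\delta_{ij}$, the last
term contributes only when that argument occupies the place of $w*h$.  The
result is $\partial_jC'_n+\partial_jD=\partial_jC_n$, as required.

To find $Q$, let $g=w*h$.  Then
\begin{equation}
 D[h^n]=D[g^n]+\sum_{l=0}^{n-1}D[h-g,h^l,g^{n-1-l}].
\end{equation}
Each term of the sum, with its first position held at $\br$, is a density
of the required kind.  It remains to treat $D[g^n]$.  Fix the species
$i_1,\ldots,i_n$, and write $g_j$ for the component $i_j$ of $g$.  Call a
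function of $\br_1,\ldots,\br_n$ a \emph{null term} if it is independent
of one of the points, so that its integral against $D$ is zero.  Call it a
\emph{difference term} if it is linear in each $g_j$, involves the $g_j$
only on the convex hull of the points, and vanishes when any $g_j$ is
constant.

For a permutation $\pi$ let $P_\pi=\prod_jg_j(\br_{\pi(j)})$.  Let $\pi'$
be obtained from $\pi$ by exchanging $\br'=\br_{\pi(a)}$ and
$\br''=\br_{\pi(b)}$.  Multiplying out gives
\begin{equation}
 [g_a(\br')-g_a(\br'')][g_b(\br')-g_b(\br'')]
 \prod_{j\ne a,b}[g_j(\br_{\pi(j)})-g_j(\br')]
 =-P_\pi-P_{\pi'}+\text{null terms}.
\end{equation}
The left side is a difference term.  Up to null and difference terms,
therefore, $P_{\rm id}$ equals ${\rm sgn}(\pi)P_\pi$ for every $\pi$, and
so equals $\det[g_j(\br_l)]/n!$.

We treat the determinant by the usual homotopy between cochains and
differential forms.  On the standard $(n-1)$-simplex $\Sigma$, with
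barycentric coordinates $t_l$, consider the maps into $\mathbb R^n$
\[
 Y_0=\sum_lt_l\,{\bf g}(\br_l),\qquad
 Y_1={\bf g}\Big(\sum_lt_l\br_l\Big),\qquad
 Y=(1-\tau)Y_0+\tau Y_1,
\]
where ${\bf g}=(g_1,\ldots,g_n)$ and $0\le\tau\le1$.  Let $\omega$ be the
contraction of the volume form ${\rm vol}$ of $\mathbb R^n$ with the
radius vector.  Then $\dd\omega=n\,{\rm vol}$ and
$\int_\Sigma Y_0^*\omega=\det[g_j(\br_l)]/(n-1)!$.  Stokes' theorem gives
\begin{equation}
 \frac{\det[g_j(\br_l)]}{(n-1)!}=\int_\Sigma Y_1^*\omega
 -n\int_{[0,1]\times\Sigma}Y^*{\rm vol}
 +\int_{[0,1]\times\partial\Sigma}Y^*\omega ,
\end{equation}
with a suitable orientation of the last domain.  The last integral is a
sum of null terms, since the face $t_l=0$ does not involve $\br_l$.  The
middle one is a difference term, since a constant $g_j$ makes a row of the
Jacobian vanish.  The first, when integrated over common translations of
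the points, becomes a constant antisymmetric form evaluated on
$\br_2-\br_1,\ldots,\br_n-\br_1$.  Each Cartesian component of such a form
is odd under the reflection of some coordinate, while $D$ is even.  This
term therefore contributes nothing.

Thus $D[g^n]$ is the integral of $D$ against explicit difference terms.
Holding $\br_1$ at $\br$ in them completes $Q_\br$.  All the terms above
grow at most polynomially with $d$, and the difference terms involve $h$
only through the bounded kernels $w$ and $\nabla w$.  Hence all the
integrals converge absolutely, and the kernel (\ref{closure}) is
short-ranged.  It has finite range if the input does.  The construction
commutes with translations, rotations and reflections, and (iii) follows.

Suppose that the input is exact at zero density, with $C_n$ exact through
first order in $u$.  Then $C_{n+1}(0)$ and $K_{n+1}$ have the same integral
over one position.  We may add $K_{n+1}-C_{n+1}(0)$ to the continuation
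without disturbing Eq.~(\ref{sum}), and (ii) then holds as well.  When
$R\neq0$, these steps are applied to the differences $C-C^R$.

As an application we consider additive hard spheres with packing fraction
$\eta=(\pi/6)\sum_iu_i\sigma_i^3$.  We take $L=\max_i\sigma_i$ and
$\gamma(u)=\eta/\eta_1$, with any $\eta_1<1$.  For the reference we use the
complete-star sum~\cite{RH,MKM}
\begin{equation}
 R[\rho]=\sum_{p\ge2}\frac{\Theta_p[\rho^p]}{p(p-1)},
 \label{star}
\end{equation}
where $\Theta_p$ is 1 if all pairs among the $p$ spheres overlap and is 0
otherwise.  We put ${\cal F}_n=+\infty$ where this series diverges.

(iv) \emph{Let the input be consistent and short-ranged through order
$n\ge2$, exact at zero density, and with $C_n$ exact through first order
in the density.  Continue it as just described.  Then ${\cal F}_n$ has
properties} (i) \emph{and} (ii).  \emph{It is exact for every distribution
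in a cavity that holds at most one sphere, whatever the shape of the
cavity, and for every admissible density on a line.  Moreover
${\cal F}_n[\rho]\ge-{\rm const}\times N$ for all $\rho$.}

We first check that $R$ is a valid reference.  Its kernels are
\begin{equation}
 C^R_m(x_1,\ldots,x_m;u)=\sum_p\frac{(m+p-2)!}{p!}\,
 \Theta_{m+p}(x_1,\ldots,x_m)[u^p],
 \label{CR}
\end{equation}
where $p\ge0$ and $m+p\ge2$.  Tile space with cubes of side $\ell$.  In a
configuration that contributes to $\Theta_{p+1}(x)[u^p]$, let $E_j$ be the
union of the cubes containing a center of species $j$.  Its diameter is at
most $\sigma_j+2\sqrt3\,\ell$, so the isodiametric inequality bounds its
volume by that of a ball of this diameter.  The number of possible
families $(E_1,\ldots,E_\nu)$ is bounded independently of $p$.  Hence
\[
 \Theta_{p+1}(x)[u^p]\le{\rm const}(\ell)
 \Big[\frac\pi6\sum_ju_j(\sigma_j+2\sqrt3\,\ell)^3\Big]^p .
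\]
Since $\ell$ is arbitrary, the series (\ref{CR}) and their derivatives
converge uniformly on $U$, as does the expansion of $R[v+\epsilon h]$ for
small $\epsilon$.  The kernels are bounded, have finite range, and obey
Eq.~(\ref{sum}) term by term.  Thus (i) and (ii) apply.

The reference is exact in the two confined limits.  In a cavity
$\Theta_p=1$, so $R=N+(1-N)\ln(1-N)$, the exact result.  On a line,
intervals that overlap in pairs have a common point.  Almost surely,
exactly one of their left ends lies in all the intervals, and so does
exactly one right end.  Therefore
\[
 \Theta_p[\rho^p]=p\int\dd z\,n_0(z)\,n_1(z)^{p-1},
\]
where $n_0$ is half the density of rod ends and $n_1<1$ is the local
packing fraction.  This gives $R=-\int\dd z\,n_0\ln(1-n_1)$, the exact
functional of hard-rod mixtures~\cite{Per}.

It remains to show that the correction vanishes in these limits.  In a
cavity $\tilde\rho=0$ at every occupied point, because $w$ vanishes within
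a distance $L$.  On a line $M$ has rank at most one at every occupied
point, so $\chi=0$.  In both cases $\bar\rho=0$ wherever it is needed, and
Eq.~(\ref{zero}) gives
\begin{equation}
 {\cal F}_n[\rho]-R[\rho]
 =\sum_{m=2}^{n+1}\frac1{m!}\big(K_m-C^R_m(0)\big)[\rho^m].
\end{equation}
Now $R[\lambda\rho]$ is exact for all small $\lambda$, and the series
(\ref{virial}) holds for small $\lambda$ also when $\rho$ is a singular
measure~\cite{JKT}.  Comparing powers of $\lambda$ shows that each term on
the right is zero.

For the lower bound, note that $R\ge0$.  If species $i$ has a mean
occupancy above one in a set of diameter less than $\sigma_i$, the series
(\ref{star}) diverges.  So whenever $R$ is finite, the mass in any unit
cube is bounded by a fixed constant.  Since $\bar\rho\in U$ and the
kernels decay exponentially, $|\varphi_x|$ is then bounded uniformly in
$x$ and $\rho$.  This completes the proof of (iv).  Adding the ideal term
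shows that the grand potential in a finite container is bounded below.

The case $n=2$ is especially simple.  The reference (\ref{star}) is exact
through third order, so $C_2-C_2^R=O(u^2)$.  The kernel (\ref{triplet})
formed from this difference vanishes at $u=0$, and no further adjustment
is needed.  All of (iv) then follows from an equation of state and a pair
function alone.  To avoid the many-center integrals in Eq.~(\ref{star}),
one can instead take for $R$ any FMT with the Percus--Yevick pair function,
which is also exact through first order.  The correction again vanishes in
cavities and on lines, and it vanishes on planes too.  It then installs
the prescribed $f$ and $c^{(2)}$ while leaving the dimensional crossover
of that FMT, including its lost cases, unchanged.

Finally we compare ${\cal F}_n$ with the exact functional.  Let the pair
potentials be nonnegative, and choose densities $z_j>0$ such that
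\[
 \sum_jz_j\int\dd\br\,|f^M_{ij}|\le\frac1{2e}\qquad\text{for all }i.
\]
Jansen, Kuna and Tsagkarogiannis~\cite{JKT} proved that Eq.~(\ref{virial})
then converges to the exact functional for integrable $0\le\rho\le z$, and
that
\begin{equation}
 \sum_{p\ge1}\frac1{p!}\,|K_{p+1}|(x)[z^p]\le\frac12 .
 \label{JKT}
\end{equation}
(This is the result of their Sec.~3 with both weight functions equal to
$1/2$.)  We take $R=0$ or, for hard spheres, Eq.~(\ref{star}), and we use
the exact $C_1,\ldots,C_{n+1}$ as input.

(v) \emph{Let $0\le\rho\le qz$ with $q<1$ and $N<\infty$.  Let $\theta$ be
the supremum of $|\rho_j(\br')-\bar\rho_j(\br)|/z_j$ over $j$, $\br$ and
$\br'$, so that $\theta\le q$.  Then}
\begin{equation}
 \big|{\cal F}_n[\rho]-\Fex[\rho]\big|
 \le\frac{N}{n+2}\left(\frac{\theta}{1-q}\right)^{n+1}.
 \label{err}
\end{equation}
\emph{For $q<1/2$ the convergence is thus geometric for all such profiles,
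continuous or not.  If the potentials have finite range,
$\gamma(qz)\le t_0$, and $|\nabla\rho_i|\le\epsilon$, the error is also at
most ${\rm const}\times N\epsilon^{n+1}$.}

To see this, put $J_m=K_m-C_m^R(0)$ and
$\beta_p(x)=|J_{p+1}|(x)[z^p]/p!$.  The reference (\ref{star}) adds at
most $\sum_p(2e)^{-p}/p<1/2$ to the sum in Eq.~(\ref{JKT}), so
$\sum_p\beta_p\le1$.  We have
\begin{equation}
 \Fex-R=\int\dd x\,\rho(x)\Psi_x[\rho],\qquad
 \Psi_x[\rho]=\sum_{p\ge1}\frac{J_{p+1}(x)[\rho^p]}{(p+1)!}.
\end{equation}
The $m$th derivative of $\Psi_x$ at a uniform state $u$ is
\[
 \sum_{l\ge0}\frac{J_{m+l+1}(x,\ldots)[u^l]}{(m+l+1)\,l!},
\]
which is the kernel $A_m(x;u)$ formed from $C-C^R$.  So
$\varphi_x(\bar\rho)$ is the Taylor polynomial of $\Psi_x$ of degree $n$
about the constant profile $\bar\rho(\br)$.  The segment from this profile
to $\rho$ stays between $0$ and $qz$.  Applying Taylor's theorem to each
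product of $p$ densities gives
\begin{equation}
 \big|\Psi_x[\rho]-\varphi_x(\bar\rho)\big|\le\sum_{p\ge n+1}
 \frac{\beta_p}{p+1}\binom{p}{n+1}q^{p-n-1}\theta^{n+1}.
 \label{rem}
\end{equation}
Since $\binom{p}{n+1}q^{p-n-1}(1-q)^{n+1}\le1$, Eq.~(\ref{err}) follows.

If $|\nabla\rho_i|\le\epsilon$, then $\tilde\rho-\rho=O(\epsilon)$, and
$M$ differs from $\gamma(\tilde\rho)/3$ times the unit tensor by
$O(\epsilon)$.  This gives $(1-\chi)\gamma(\tilde\rho)=O(\epsilon)$.
Because $\zeta=1$ here, $\bar\rho-\rho=O(\epsilon)$ as well.  For
potentials of range $\sigma$, the kernel $J_{p+1}$ involves only points
within $p\sigma$ of $\br$.  In the $p$th term of Eq.~(\ref{rem}) we may
therefore replace $\theta$ by ${\rm const}\times p\epsilon$.  The factor
$\binom{p}{n+1}p^{n+1}q^{p-n-1}$ is bounded in $p$, which proves the last
part of (v).

In conclusion, we have obtained a weighted-density theory of mixtures that
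keeps the locality of Ref.~\cite{DL}, exists for all size ratios, needs no
weight equation, and reproduces the uniform fluid to arbitrary order.  For
hard spheres it does so while remaining stable and exact in all
single-particle cavities and on a line.  Properties (i)--(iv) hold
throughout the density range of the input, whereas the bounds (v) are
proved only for dilute fluids.  The higher members of the sequence and the
reference (\ref{star}) require many-center integrals, and we have not
tested any of the functionals numerically.  Their accuracy for freezing
and for dense interfaces remains to be determined.

\end{document}
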